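\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathscr{K}}

\begin{document}

\title{Shadow covering by least squares and disjoint caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klain proved that the $d$-dimensional projections of a compact convex set
$K \subseteq \RR^n$ can be translated into those of a compact convex set $L$
exactly when every $d+1$ points of $K$ can be translated together into $L$.
He also proved that, when $d<n$ and $K$ has at least $d+2$ exposed points, this
happens for some $L$ containing no translate of $K$. Short proofs of both
theorems are given. The first follows from Helly's theorem and one least
squares minimization. For the second, $d+2$ disjoint caps are cut from $K$ in
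such a way that removing any one of them lets the rest fit into a translate of
a fixed set $L$. Any $d+1$ points miss one of the caps.
\end{abstract}

\maketitle

Let $K$ and $L$ be compact convex sets in $\RR^n$, and fix a dimension $d$.
Say that $K$ {\em hides behind} $L$ if, for each $d$-dimensional subspace,
the orthogonal projection (shadow) of $K$ on that subspace can be translated
into the shadow of $L$. How much of $K$ must then fit inside $L$? For which
sets $K$ must all of it fit?

Hiding is in general weaker than fitting, and the hidden set may even have the
larger volume \cite{CKK,Klain-Shadow}. Klain \cite{Klain-Inscr} answered both
questions with the following three results.
\begin{enumerate}
\item[(1)] $K$ can be translated into $L$ if and only if the same is true of
each polytope in $K$ with at most $n+1$ vertices.
(Theorem~\ref{shadow}, with $d=n$)\\

\item[(2)] For $1 \leq d \leq n-1$, the set $K$ hides behind $L$ if and only if
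each polytope in $K$ with at most $d+1$ vertices can be translated into $L$.
(Theorem~\ref{shadow})\\

\item[(3)] For $1 \leq d \leq n-1$, a set $K$ with at least $d+2$ exposed points
hides behind some $L$ into which it cannot be translated. When $d=n-1$, one can
take $L$ to be a simplex. (Theorem~\ref{hide})
\end{enumerate}
In particular, the conclusion of (3) holds whenever $\dim K > d$
(Corollary~\ref{exact}).

This note proves all three, with no assumption on the dimensions of $K$ and
$L$. Statement (1) and the ``if'' half of (2) are immediate from Helly's
theorem, and for these we keep Klain's argument. What we simplify is the other
half of (2) and the whole of (3).

In \cite{Klain-Inscr} the other half of (2) is obtained from Lutwak's
containment theorem \cite{Lutwak} by three lemmas and an induction on $n$.
Brandenberg and K\"onig \cite{BK} prove an equivalent identity between radii,
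for $L$ with interior, from an optimality condition for containment that rests
on the theorems of Helly and Carath\'eodory and on separation. Statement (2)
can also be read as a case of an intersection theorem of Horn \cite{Horn} and
Klee \cite{Klee} (see \cite{DGK}), applied to the sets $L-x$ with $x \in K$.
None of these results is used here. We minimize a sum of squared distances,
a device borrowed from Roudneff's proof of Tverberg's theorem \cite{Roudneff}.
That $d+1$ normals with a positive dependence lie in a $d$-dimensional subspace
is also the key observation in \cite{BK,Klain-Circ}; least squares supplies
such normals directly.

The only earlier proof of (3) that we know is Klain's, and from it we take the
idea of a circumscribed simplex whose facets touch $K$ at different places.
That proof makes each facet touch at a single exposed point, using the density
of regular normals, polarity of spherical convex sets, and a fact about
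covering the sphere by hemispheres. It continues with Carath\'eodory's theorem,
a compactness argument over all directions, a separate construction for flat
$K$, and an induction on $n$. We ask only that the contact sets be
{\em disjoint}. This condition is stable under perturbation, so the normals are
easy to find for all $d$ and $K$ at once. The set $L$ is then given by a
formula, and the pigeonhole principle finishes the proof.

\section{Background}

Write $\KK_n$ for the family of non-empty compact convex subsets of $\RR^n$,
and $o$ for the origin. The orthogonal projection of a set $K$, or of a point
$x$, onto a subspace $\xi$ is written $K_\xi$ or $x_\xi$. For $K \in \KK_n$ and
any $u \in \RR^n$, the support function and the support set are
$$h_K(u) = \max_{x \in K} x \cdot u, \qquad
K^u = \{x \in K \mid x \cdot u = h_K(u)\}.$$
The function $h_K$ is continuous, and $K^{tu} = K^u$ for $t>0$. If
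$K^u = \{x\}$, we say that $u$ {\em exposes} $x$, and that $x$ is an
{\em exposed point} of $K$.

Define the {\em gap} between two vectors $u, v$ by
\begin{equation}
\begin{split}
g(u,v) &= h_K(u) + h_K(v) - h_K(u+v)\\
&= \min_{x \in K} \big[ (h_K(u) - x \cdot u) + (h_K(v) - x \cdot v) \big].
\end{split}
\label{gap}
\end{equation}
The first expression shows that $g$ is continuous. The second shows that
$g(u,v) > 0$ if and only if $K^u \cap K^v = \emptyset$. Call a finite list of
vectors {\em separated} if their support sets in $K$ are pairwise disjoint.
It follows that {\em a sufficiently small perturbation of a separated list is
separated.}

Two classical theorems will be quoted; see \cite[Chapter 1]{Schneider}.
By Helly's theorem, a family of compact convex sets in a $d$-dimensional space
has a common point if every $d+1$ or fewer of its members do. By Straszewicz's
theorem, each $K \in \KK_n$ is the closed convex hull of its exposed points.
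The latter is needed only for Corollary~\ref{exact}.

\section{Small polytopes and shadows}

The first theorem contains both (1) and (2).

\begin{theorem}[Klain]
For $K, L \in \KK_n$ and $1 \leq d \leq n$, these conditions are equivalent:
\begin{enumerate}
\item[\bf (i)] Each polytope in $K$ with at most $d+1$ vertices can be
translated into $L$.
\item[\bf (ii)] For each $d$-dimensional subspace $\xi$, the shadow $K_\xi$ can
be translated into $L_\xi$.
\end{enumerate}
\label{shadow}
\end{theorem}

\begin{proof}
Since $L$ is convex, {\bf (i)} says that for any $x_0, \ldots, x_d \in K$, not
necessarily distinct, there is a vector $v$ with $x_i + v \in L$ for all $i$.

Assume {\bf (i)}, and fix $\xi$. Any $d+1$ of the sets $L - x$, for $x \in K$,
have a common point, and hence so do their projections $L_\xi - x_\xi$.
Helly's theorem in $\xi$ gives a point $w$ common to all these projections.
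Then $K_\xi + w \subseteq L_\xi$.

Assume {\bf (ii)}, and let $x_0, \ldots, x_d \in K$. Choose $v \in \RR^n$ and
$y_0, \ldots, y_d \in L$ to minimize
$$\sum_{i=0}^d |u_i|^2, \qquad \text{where } u_i = x_i + v - y_i.$$
The minimum exists because $L$ is compact and the sum tends to infinity with
$|v|$. Differentiating in $v$ gives $\sum u_i = o$. Moving $y_i$ along the
segment toward any $y \in L$ gives $(y - y_i) \cdot u_i \leq 0$, so that
$h_L(u_i) = y_i \cdot u_i$.

Since the $d+1$ vectors $u_i$ sum to $o$, they lie in a $d$-dimensional subspace
$\xi$. Take $w \in \xi$ with $K_\xi + w \subseteq L_\xi$. As $u_i \in \xi$, we
have $(x_i + w) \cdot u_i \leq h_L(u_i) = y_i \cdot u_i$. Using $\sum u_i = o$
once more,
$$\sum_{i=0}^d |u_i|^2 = \sum_{i=0}^d (x_i + v - y_i) \cdot u_i
= \sum_{i=0}^d (x_i + w - y_i) \cdot u_i \leq 0.$$
Thus $x_i + v = y_i \in L$ for every $i$.
\end{proof}

\section{One more exposed point is enough to hide without fitting}

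Circumscribe a triangle about a disc, and push one side slightly inward. The
disc no longer fits, because a small cap sticks out. Up to translation, the
smaller triangle is the same whichever side is pushed, so we may choose which of
three disjoint caps sticks out. Any two points of the disc miss one of these
caps, and therefore fit into a translate of the smaller triangle. By
Theorem~\ref{shadow}, the disc hides behind it.

The general case is no different, once suitable normals have been found.

\begin{lemma}
Let $1 \leq d \leq n-1$, and let $K \in \KK_n$ have at least $d+2$ exposed
points. Then there is a separated list $u_0, \ldots, u_{d+1}$ with sum $o$ that
spans a subspace of dimension $d+1$.
\label{normals}
\end{lemma}

\begin{proof}
Let $v_0, \ldots, v_{d+1}$ expose distinct points $x_0, \ldots, x_{d+1}$, and
put $s = -(v_1 + \cdots + v_{d+1})$. If $K^s$ contains none of
$x_1, \ldots, x_{d+1}$, then the list
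$$s,\ v_1,\ v_2,\ \ldots,\ v_{d+1}$$
is separated and has sum $o$. Otherwise we may assume that $x_1 \in K^s$. Then
$v_1 + s$ also exposes $x_1$, so $v_0, v_1+s, v_2, \ldots, v_{d+1}$ is
separated. For small $t>0$ the list
$$tv_0,\ v_1 + s - tv_0,\ v_2,\ \ldots,\ v_{d+1}$$
is therefore separated, and it has sum $o$.

In either case, since $d+1 \leq n$, an arbitrarily small perturbation makes the
last $d+1$ vectors linearly independent. Adjust the first vector to keep the sum
equal to $o$. If the perturbation is small enough, the list remains separated.
\end{proof}

\begin{theorem}[Klain]
Let $1 \leq d \leq n-1$, and let $K \in \KK_n$ have at least $d+2$ exposed
points. Then there is a set $L \in \KK_n$ such that $K_\xi$ can be translated
into $L_\xi$ for each $d$-dimensional subspace $\xi$, although $K$ cannot be
translated into $L$. If $d = n-1$, then $L$ can be chosen to be an $n$-simplex.
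\label{hide}
\end{theorem}

\begin{proof}
Take $u_0, \ldots, u_{d+1}$ from Lemma~\ref{normals}, let $E$ be their span, and
put
$$a_i(x) = h_K(u_i) - x \cdot u_i, \qquad
\delta = \tfrac12 \min_{i \neq j} g(u_i,u_j) > 0.$$
By~(\ref{gap}), each $x \in K$ satisfies
\begin{equation}
a_i(x) \geq 0 \quad \text{and} \quad a_i(x) + a_j(x) \geq 2\delta
\qquad (i \neq j).
\label{depth}
\end{equation}
Since $\sum u_i = o$, the sum $\sum a_i(x)$ is a constant $c$, and
$c \geq 2\delta$ by~(\ref{depth}). For $p = 0, \ldots, d+1$, define
\begin{gather*}
\Delta_p = \{x \in E \mid a_p(x) \geq \delta, \text{ and } a_i(x) \geq 0
\text{ for } i \neq p\},\\
L_p = \Delta_p + K_{E^\perp}.
\end{gather*}
The affine map $(a_0, \ldots, a_{d+1})$ is injective on $E$, so it identifies
$E$ with the hyperplane $\sum t_i = c$ of $\RR^{d+2}$. It carries $\Delta_p$ to
the simplex $\{t \mid t_i \geq 0,\ \sum t_i = c - \delta\}$ shifted by $\delta$
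in the $p$th coordinate. Hence the $\Delta_p$ are $(d+1)$-simplices, and the
sets $L_p \in \KK_n$ are all translates of $L = L_0$. If $d = n-1$, then
$E = \RR^n$ and $L = \Delta_0$ is an $n$-simplex.

Note that $a_i(x) = a_i(x_E)$. If $K + v \subseteq L$, then evaluating $a_i$ at
a point of $K^{u_i} + v$ gives $v \cdot u_0 \leq -\delta$, and
$v \cdot u_i \leq 0$ for $i \neq 0$. This contradicts $\sum u_i = o$. So $K$
cannot be translated into $L$.

By~(\ref{depth}), the $d+2$ caps
$$C_p = \{x \in K \mid a_p(x) < \delta\}$$
are pairwise disjoint, and $K \setminus C_p \subseteq L_p$. Any $d+1$ points of
$K$ miss some cap $C_p$, so their convex hull lies in the translate $L_p$ of
$L$. By Theorem~\ref{shadow}, each $d$-dimensional shadow $K_\xi$ can be
translated into $L_\xi$.
\end{proof}

As in \cite{Klain-Inscr}, the two theorems together determine the sets for
which hiding forces fitting.

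\begin{corollary}
Let $1 \leq d \leq n-1$. A set $K \in \KK_n$ can be translated into every
$L \in \KK_n$ behind which it hides if and only if $K$ is a polytope with at
most $d+1$ vertices. In particular, if $\dim K > d$, then $K$ hides behind a set
that contains no translate of $K$.
\label{exact}
\end{corollary}

\begin{proof}
If $K$ is such a polytope, apply Theorem~\ref{shadow}. If it is not, then $K$
has at least $d+2$ exposed points by Straszewicz's theorem, and
Theorem~\ref{hide} applies. Finally, a polytope with at most $d+1$ vertices has
dimension at most $d$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{hide} can be proved without even Helly's theorem, by naming the
translate of $L$ that covers a given shadow. The following argument replaces the
last paragraph of its proof.

Let $\xi$ be a $d$-dimensional subspace. Since
$\dim E + \dim \xi^\perp = n+1$, there is a non-zero $z \in E \cap \xi^\perp$.
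Choose $p$ to maximize $|z \cdot u_p|$. This maximum is positive because the
$u_i$ span $E$, so we may rescale $z$ to have $z \cdot u_p = -\delta$. Then
$|z \cdot u_i| \leq \delta$ for all $i$. Now let $x \in K$. If
$a_p(x) \geq \delta$, then $x \in L_p$. If $a_p(x) < \delta$, then~(\ref{depth})
gives
$$a_p(x+z) = a_p(x) + \delta \geq \delta, \qquad
a_i(x+z) \geq a_i(x) - \delta > 0 \quad (i \neq p),$$
and $(x+z)_{E^\perp} = x_{E^\perp}$, so $x + z \in L_p$. Since $x$ and $x+z$
have the same projection on $\xi$, we conclude that
$K_\xi \subseteq (L_p)_\xi$.

Thus $d+2$ fixed translates of $L$ suffice for all the shadows. The argument
uses only the kernel $\xi^\perp$ of the projection, so the same translates also
serve for all oblique projections of rank $d$.

\end{document}
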